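\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ex}{\operatorname{ex}}

\title{Linear-Time Codes with an Error Exponent of Optimal Order for Memoryless Synchronisation Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A memoryless synchronisation channel replaces each transmitted letter by an independent random string of finite expected length. The Binary Deletion Channel (BDC), the Poisson Repeat Channel (PRC) and the usual insertion-deletion-substitution channels are all of this form.

Efficient codes approaching capacity were known only for special classes of these channels. The best of them have quasi-linear decoders and failure probability $2^{-\Omega(n)}$, with an unspecified dependence on the gap $\eps$ to capacity.

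We construct codes approaching the capacity of every such channel, with linear-time encoding and decoding. If the lengths of the random strings have exponential tails, the failure probability is $2^{-\Omega(\eps^2n)}$. For the BDC, the PRC and any other channel that can delete every letter, we show that no code, efficient or not, has an exponent of larger order.
\end{abstract}

\section{Introduction}

An error-correcting code is judged by its rate, by the time needed to encode and decode it, and by the probability that decoding fails. For the binary symmetric channel these can be optimised together. At a rate $\eps$ below capacity there are linear-time codes of length $n$ that fail with probability $2^{-\Omega(\eps^2n)}$ \cite{BZ05,WL08}, and only the constant in this exponent can be improved.

Much less is known when the receiver cannot tell which transmitted letter produced which received letter. The simplest example is the $\text{BDC}_p$, which removes each bit independently with probability $p$. Another is the $\text{PRC}_\lambda$, which outputs a $\text{Poisson}(\lambda)$ number of copies of each bit. Both are \emph{repeat channels}: they change the multiplicity of a letter, but never its value.

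Dobrushin \cite{Dob67} introduced a model which also allows substitutions and arbitrary insertions. Each letter is replaced by a random string, whose distribution depends on the letter, and the receiver sees the concatenation. For instance, a channel might turn $0$ into either $01$ or $1010$, and turn $1$ into either $10$ or the empty string. Here the frequencies of the received bits say nothing about the input. In this paper we will construct codes for the whole of Dobrushin's model.

\subsection{Previous Work}

Guruswami and Li \cite{GL19}, and then Con and Shpilka \cite{CS22}, gave efficient codes for the BDC with rates within a constant factor of capacity. Tal, Pfister, Fazeli and Vardy \cite{TPFV22} reached capacity using polar codes. Pfister and Tal \cite{PT21} extended this to insertion-deletion-substitution channels in which each input bit biases the output towards its own value, with failure probability $2^{-n^{\nu}}$ for any $\nu<1/3$.

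Rubinstein \cite{Rub22} showed that any family of codes for the BDC or the PRC can be converted into one of nearly the same rate, with quasi-linear algorithms and failure probability $\exp(-\Theta(n^{1/6}))$. He asked whether his methods extend to channels that also insert and flip bits.

The strongest result we know of is due to Pernice, Li and Wootters \cite{PLW22}. For repeat channels of finite variance they obtain linear-time encoding, $O(n\operatorname{polylog}n)$ decoding and failure probability $2^{-\Omega(n)}$. They also sketch an extension to biased channels. Con and Ribeiro \cite{CR25} adapted this approach to run-length-dependent deletions, which lie outside our model.

The capacity of the BDC is still not known exactly; see \cite{Pap26} for recent bounds. Morozov and Duman \cite{MD25} give numerical bounds for short codes, and Con, Doron and Ribeiro \cite{CDR26} prove an exponential strong converse above capacity. We are not aware of an earlier determination of the order of the error exponent just below capacity, even for inefficient codes.

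\subsection{Main Contribution}

\begin{theorem}[Main Result (informal)]
Every memoryless synchronisation channel has explicit codes of rate within any $\eps>0$ of capacity, with linear-time encoding and decoding and a vanishing failure probability. This probability is $2^{-\Omega_\eps(n)}$ for every repeat channel, and $2^{-c\eps^2n}$ for every channel with exponential tails, where $c>0$ depends only on the channel.
\end{theorem}

The formal statement is Theorem \ref{thm:main}. It improves on \cite{Rub22,PLW22} in three ways. It needs no repeat structure, bias or second moment. Its decoder is linear. Finally, its exponent has the right order: on the BDC and the PRC every code of this rate fails with probability $2^{-O(\eps^2n)}$ or more (Theorem \ref{thm:converse}).

The distinction between channels in the statement cannot be removed. There is a channel with heavy tails on which every computable family of codes fails with probability $\Omega(n^{-3})$ (Theorem \ref{thm:heavy}).

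The constant in our running time does not depend on $\eps$, but the smallest block length for which the result applies is at least exponential in $1/\eps$. We do not obtain polynomial convergence to capacity.

\subsection{An Overview of Pernice, Li and Wootters' Construction}

In \cite{PLW22} the message is first encoded with a code for adversarial insertions and deletions \cite{HS17,HRS19}. Each outer letter is then encoded with an inner code of constant length $b$, and the inner codewords are separated by runs of $0$s.

Each part imposes a limit. The runs can be found only if the channel preserves some bias towards $0$. The outer decoder costs a polylogarithmic factor. Moreover, the outer code has redundancy $O(\eps)$, so it fails once an $O(\eps)$ fraction of the inner codewords do. Even if each of those failed with the optimal probability $2^{-\Theta(\eps^2b)}$, the resulting bound would only be $2^{-\Theta(\eps^3n)}$.

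\subsection{Sketch of the Proof}

We will first need inner codes with an exponent of order $\eps^2$. This calls for concentration of the information density, which is not a sum of independent terms on these channels. Resampling the output of a single letter, as in the Efron--Stein method \cite{ES81}, can change it by a large amount. However, each such edit is an injective map on received strings, so it can rarely make a string much more likely. This turns out to be enough, for every input distribution.

Next, we replace runs of $0$s by \emph{headers}, which are random codewords of length $O(\eps b)$ recognised by their likelihood. These can be found on any channel of positive capacity. Each header carries one letter of a string that lets us restore the numbering of the blocks in linear time.

The message itself is sent in \emph{data words} of length $b$, with no outer encoding. The redundancy travels in the headers, as sketches of the data, much as in codes built from document exchange \cite{CJLW18}. To get past $\eps^3$ we use the multilevel idea of Blokh and Zyablov \cite{BZ82}. The label of each data word is cut into layers of $\eps b,2\eps b,4\eps b,\ldots$ bits, which are recovered in order. Every recovered layer leaves fewer candidates, so later layers are guessed more reliably and need less protection per bit. The sketches then have total length $O(\eps n)$, while each level fails with probability $2^{-\Omega(\eps^2n)}$.

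\subsection{Organization}

Section \ref{sec:prelim} contains definitions, the formal result and our basic decoding rule. Section \ref{sec:conc} proves the concentration bound. We will build the code in Section \ref{sec:construction} and bound its failure probability in Section \ref{sec:analysis}. Section \ref{sec:limits} proves the two lower bounds, and Section \ref{sec:discussion} discusses what remains open. The appendix proves two lemmas on outer codes.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. The letters $c$ and $K$ denote positive constants that depend only on the channel, and may change from line to line.

\subsection{Average-case Codes}

\begin{definition}
Let $\cX,\Sigma$ be finite alphabets. A \emph{synchronisation channel} $W$ assigns to each $a\in\cX$ a distribution $W_a$ on $\Sigma^*$ of finite expected length. On input $x\in\cX^n$ it draws independent strings $Z_i\sim W_{x_i}$ and outputs $Z(x)=Z_1\cdots Z_n$.

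It is \emph{light-tailed} if $\max_a\E\,2^{\theta|Z(a)|}<\infty$ for some $\theta>0$. It is a \emph{repeat channel} if $Z(a)$ always consists of copies of $a$.
\end{definition}

We write $W(y|x)=\Pr[Z(x)=y]$, $\mu=\max_a\E|Z(a)|$, and $\varnothing$ for the empty string. When $x$ is a segment of a codeword, $Z(x)$ is the part of the output that it produced. A letter $a$ is \emph{active} if $W_a(\varnothing)<1$.

Let $C_n$ be the maximum of $I(X;Z(X))$ over distributions on $\cX^n$. This sequence is subadditive, and the capacity is $C=\lim C_n/n=\inf C_n/n$ \cite{Dob67}. The \emph{decoding failure probability} (DFP) of a code is the maximum, over messages, of the probability of an incorrect decoding. Running times refer to a unit-cost RAM with words of logarithmic length.

\begin{theorem}[Main Result]\label{thm:main}
Let $W$ be a synchronisation channel of capacity $C>0$. There are $c,K>0$ such that for every $0<\eps<C$ and every $n\ge n_0(\eps)$ there is a code of block length $n$ and rate at least $C-\eps$ with the following properties. After deterministic preprocessing in time polynomial in $n$, encoding takes time $Kn$, and decoding a received string $y$ takes time $K(n+|y|)$. The DFP $\delta_n$ satisfies:
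\begin{enumerate}
\item[(a)] $\delta_n\to0$;
\item[(b)] if $W$ is a repeat channel, then $\delta_n\le2^{-c_\eps n}$ for some $c_\eps>0$;
\item[(c)] if $W$ is light-tailed, then $\delta_n\le2^{-c\eps^2n}$.
\end{enumerate}
\end{theorem}

Note that $\E|y|\le\mu n$. As in \cite{Rub22,PLW22}, the algorithms contain inner codes of constant size, which depend on $W$ and $\eps$ but not on $n$. Unlike \cite{Rub22}, we choose them ourselves rather than using a given code as a black box.

\subsection{Probability Inequalities}

\begin{theorem}[Burkholder \cite{Bur88}]\label{thm:burk}
If $D_1,\ldots,D_B$ are martingale differences and $q\ge2$, then $\|\sum_iD_i\|_q\le(q-1)\|(\sum_iD_i^2)^{1/2}\|_q$.
\end{theorem}

Fix an active letter $a_*$, which exists since $C>0$.

\begin{lemma}[Output Lengths]\label{lem:len}
There are integers $\Lambda,\Lambda'\geq 1$ such that the following hold uniformly over $x\in\cX^k$, where $\ex(x)=\max\{0,|Z(x)|-\Lambda k\}$.
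\begin{enumerate}
\item $\Pr[\ex(x)>0]=o(1)$ and $\E\ex(x)=o(k)$ as $k\to\infty$.
\item If $W$ is light-tailed, then $\Pr[\ex(x)>0]\le2^{-k}$ and $\E\,2^{\theta\ex(x)}\le2$.
\item $\Pr[|Z(a_*^{\Lambda'k})|<k]\le2^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Lambda\ge2\mu$, the first item is the $L^1$ law of large numbers, applied to each letter of $\cX$ separately. For the second, enlarge $\Lambda$ until $\E\,2^{\theta(|Z(a)|-\Lambda)}\le1/2$ for all $a$, so that $\E\,2^{\theta(|Z(x)|-\Lambda k)}\le2^{-k}$. The third is the Chernoff bound for the number of non-empty outputs.
\end{proof}

\subsection{Scoring Unaligned Strings}

Fix $B\ge1$. Let $P$ be a distribution on $\cX^B$ attaining $C_B$, and let $Q$ be its output distribution. For $x$ in the support of $P$, the \emph{information density} is $\iota(x;y)=\log(W(y|x)/Q(y))$, taken to be $-\infty$ if $W(y|x)=0$. For $X\sim P$, $Y=Z(X)$ and any fixed $y$,
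\begin{equation}\label{eq:iota}
\E[\iota(X;Y)\mid X]=C_B\ge BC,\qquad \E\,2^{-\iota(X;Y)}\le1,\qquad \E\,2^{\iota(X;y)}\le1 .
\end{equation}
The first equality is the optimality condition for $P$ \cite[Theorem 4.5.1]{Gal68}, which holds equally for a countable output alphabet. The last two bounds follow by expanding the expectations.

\begin{definition}
Let $x=x_1\cdots x_r$ consist of $r$ blocks from the support of $P$. Its \emph{score} on a string $y$ is
\[
S(x,y)=\max_{y=y_0y_1\cdots y_ry_{r+1}}\ \sum_{i=1}^r\iota(x_i;y_i),
\]
where the parts $y_i$ may be empty.
\end{definition}

The parts $y_0$ and $y_{r+1}$ are free, so extending $y$ at either end never lowers a score. This is why we will never need the exact boundaries of a received word.

\begin{lemma}\label{lem:score}
Let $X=X_1\cdots X_r\sim P^r$, let $b=rB$, and put $T=\sum_i\iota(X_i;Z(X_i))$, so that $S(X,Z(X))\ge T$.
\begin{enumerate}
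\item If $y$ is fixed and $|y|\le2\Lambda b$, then $\Pr[S(X,y)\ge\tau]\le2^{\omega_Bb-\tau}$, where $\omega_B=K\log(2B)/B$.
\item For fixed $B$ and $t>0$, $\Pr[T<(C-t)b]$ is exponentially small in $b$.
\item Let $\alpha=C/(8\log(2|\Sigma|))$. If $B\ge8/C$, then $\Pr[|Z(X)|<\alpha b,\ T\ge Cb/2]\le2^{-Cb/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $\binom{|y|+r+1}{r+1}\le(e(2\Lambda B+1))^{r+1}\le2^{\omega_Bb}$ ways to cut $y$. By \eqref{eq:iota} and Markov's inequality, each reaches $\tau$ with probability at most $2^{-\tau}$. The second item is the Chernoff bound, which applies by \eqref{eq:iota}.

For the third, there are at most $2^r(2|\Sigma|)^{\alpha b}\le2^{Cb/4}$ tuples $(y_1,\ldots,y_r)$ of total length below $\alpha b$. A tuple that can occur together with $T\ge Cb/2$ has probability $\prod_iQ(y_i)\le2^{-Cb/2}$.
\end{proof}

\section{Concentration of the Information Density}\label{sec:conc}

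Throughout this section $W$ is light-tailed. We will show that $\iota$ fluctuates on the scale $\sqrt B$, as it does on a synchronous channel.

\begin{theorem}\label{thm:conc}
For every $B$ and every $0<\rho\le cB^{-3/4}$, we have $\E\,2^{\rho(C_B-\iota(X;Y))}\le2^{K\rho^2B}$.
\end{theorem}

\subsection{Resampling One Letter}

\begin{lemma}\label{lem:resample}
Let $X$ have any distribution on $\cX^B$, and let $Q$ be the distribution of $Y=Z_1\cdots Z_B$. Obtain $Y^{(i)}$ by replacing $Z_i$ with a fresh sample $Z_i'\sim W_{X_i}$. Then, for all $t\ge0$,
\[
\frac1B\sum_{i=1}^B\Pr\left[\,\left|\log Q(Y^{(i)})-\log Q(Y)\right|>t\,\right]\le K2^{-ct}.
\]
The constants depend neither on $B$ nor on the distribution of $X$.
\end{lemma}
\begin{proof}
The pair $(Y,Y^{(i)})$ is exchangeable, so it suffices to consider the events $F_i=\{Q(Y^{(i)})>2^tQ(Y)\}$. Call $i$ active if $X_i$ is. Only for active $i$ can $F_i$ occur.

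Let $j_i=|Z_1\cdots Z_{i-1}|$, and let the \emph{rank} of $i$ be the number of active $i'<i$ with $j_{i'}=j_i$. Fix an integer $h\ge1$. An active index is \emph{tame} if its rank is below $h$ and $|Z_i|,|Z_i'|\le h$. A rank of $h$ or more requires the $h$ preceding active letters to be deleted. Together with the tail assumption, this gives
\[
\Pr[i\text{ is active and not tame}]\le K2^{-ch}.
\]
Active indices with the same $j_i$ have different ranks, so at most $h$ tame indices share a value of $j_i$.

For $j\ge0$ and strings $u,v$, define $\Phi_{j,u,v}(y'uy'')=y'vy''$, where $|y'|=j$. This map is injective on its domain, and its values have length at least $j$. Hence the set $E_{j,u,v}=\{y:Q(\Phi_{j,u,v}(y))>2^tQ(y)\}$ satisfies
\[
Q(E_{j,u,v})\le2^{-t}\sum_yQ(\Phi_{j,u,v}(y))\le2^{-t}\Pr[|Y|\ge j].
\]
If $F_i$ occurs then $Y\in E_{j_i,Z_i,Z_i'}$. Therefore
\[
\sum_i\Pr[F_i,\ i\text{ is tame}]\le h\sum_{|u|,|v|\le h}\ \sum_{j\ge0}Q(E_{j,u,v})\le h(|\Sigma|+1)^{2h}\,2^{-t}(1+\mu B).
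\]
Taking $h=1+\lfloor t/(4\log(|\Sigma|+1))\rfloor$ completes the proof.
\end{proof}

\subsection{From Increments to Exponential Moments}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Put $U=C_B-\iota(X;Y)$ and $U^{(i)}=C_B-\iota(X;Y^{(i)})$. Lemma \ref{lem:resample} applied to $P$ controls the change in $\log Q(Y)$. Applied to each point mass, it controls the change in $\log W(Y|X)$. Thus $\frac1B\sum_i\E|U-U^{(i)}|^q\le(Kq)^q$ for all $q\ge2$.

By \eqref{eq:iota}, $\E[U\mid X]=0$. So $U$ is the sum of the martingale differences $D_i=\E[U-U^{(i)}\mid X,Z_1,\ldots,Z_i]$. Theorem \ref{thm:burk} and Jensen's inequality give
\begin{equation}\label{eq:moments}
\|U\|_q\le q\sqrt B\Big(\frac1B\sum_i\E|D_i|^q\Big)^{1/q}\le Kq^2\sqrt B .
\end{equation}
Apply Markov's inequality with $q=(t/(2K\sqrt B))^{1/2}$. For some constant $c_0>0$ we get
\begin{equation}\label{eq:tail}
\Pr[|U|>t]\le4\cdot2^{-c_0(t/\sqrt B)^{1/2}},
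\end{equation}
the bound being trivial when $q<2$.

Write $U_+=\max\{U,0\}$. Since $\E U=0$, Taylor's theorem gives $\E\,2^{\rho U}\le1+\rho^2\,\E[U^22^{\rho U_+}]$. We split the last expectation at $t_0=2B\log|\cX|\ge2C_B$. If $U\le t_0$ and $\rho\le cB^{-3/4}$ for a small enough $c$, then
\[
\rho U_+\le\rho\sqrt{t_0|U|}\le\tfrac{c_0}2(|U|/\sqrt B)^{1/2}.
\]
By \eqref{eq:tail}, this range contributes at most $KB$. For $t\ge t_0$, \eqref{eq:iota} gives $\Pr[U>t]\le2^{C_B-t}\le2^{-t/2}$. We may assume $\rho\le1/4$, so the remaining range contributes at most $K$.
\end{proof}

\begin{corollary}\label{cor:dev}
Let $B=\eps^{-6/5}$ and $\eps/2\le t\le C$. In the notation of Lemma \ref{lem:score},
\[
\Pr[T<(C-t)b]\le2^{-c\,\eps^{0.9}t^{1.1}b}.
\]
\end{corollary}
\begin{proof}
Take $\rho=c_1\eps^{0.9}t^{0.1}$ for a small constant $c_1$. Since $B^{-3/4}=\eps^{0.9}$, Theorem \ref{thm:conc} applies, and the probability is at most $2^{-\rho tb+K\rho^2b}$. Also $\rho\le2c_1t$, so we can ensure $K\rho\le t/2$.
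\end{proof}

\section{The Construction}\label{sec:construction}

It suffices to prove Theorem \ref{thm:main} with rate $C-K\eps$, for all small $\eps$ that are powers of $2^{-5}$. We fix such an $\eps$, then a large constant $b$ in terms of $\eps$, and finally let $n$ be large in terms of both.

\subsection{The Outer Codes}

We will use three tools. The constants $\kappa$ and $K$ in them are absolute, and each allows polynomial-time preprocessing. The first is Spielman's code, with its bits grouped into symbols.

\begin{theorem}[Spielman \cite{Spi96}]\label{thm:spi}
There is $0<\kappa<1$ such that, for $k\ge N$, a string of $k$ bits can be encoded as $N$ symbols of at most $Kk/N$ bits each, so that any $\kappa N$ symbol errors can be corrected. Encoding and decoding take time $O(k)$.
\end{theorem}

The second is a syndrome version of the near-MDS expander codes of \cite{GI05,RS06}, with Z\'emor's decoder \cite{Zem01}.

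\begin{lemma}[Sketches]\label{lem:sketch}
Let $0<\beta\le1$, and let $h$ be large in terms of $\beta$. Every $v\in(\{0,1\}^h)^N$ has a sketch of a fixed length, at most $K\beta hN$ bits, such that $v$ can be recovered from the sketch and any word differing from $v$ in at most $\beta N$ symbols. Sketching and recovery take $O_\beta(N)$ steps, each evaluating a fixed function of $O(h)$ bits.
\end{lemma}

The third combines the self-matching strings of \cite{HS17} with block indices in the style of \cite{SZ99}, in a way that can be decoded in linear time.

\begin{lemma}[Indexing]\label{lem:index}
For every $\eta>0$ there is a finite alphabet $\Gamma$ and, for all large $N$, a string $\sigma\in\Gamma^N$ with the following property. Suppose $\sigma'$ is obtained from $\sigma$ by $d$ insertions and deletions. In time $O_\eta(N+|\sigma'|)$ we can assign indices to the positions of $\sigma'$, so that all but $K(d+\eta N)$ of the surviving letters receive their original index.
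\end{lemma}

Both lemmas are proved in the appendix. We will use Lemma \ref{lem:index} with $\eta=\eps$.

\subsection{The Inner Codes}

Let $B=\eps^{-6/5}$, so that $\omega_B\le\eps/4$ and $B\ge8/C$ for small $\eps$. Let $P$ and $S$ be the distribution and score for this $B$. Let $B_0$ be a constant with $\omega_{B_0}\le C/8$, with distribution $P_0$ and score $S_0$.

The other parameters are listed in Table \ref{tab:par}. The integer $A\geq 1$ depends only on $W$ and will be chosen in Section \ref{sec:enc}. We take $b$ to be a multiple of $BB_0/\eps$. For small $\eps$ we have $m+2|f|\le b$ and $G\ge2w$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
Parameter & Description & Value\\\hline
$b$ & Data word length & large constant\\
$k$ & Label length & $\lfloor(C-\eps)b\rfloor$\\
$m$ & Header length & $A\eps b$\\
$w$ & Window length & $\Lambda m$\\
$f$ & Filler string & $2\Lambda'w$ copies of $a_*$\\
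$G$ & Gap between detections & $\lceil\alpha b\rceil$
\end{tabular}
\caption{The parameters of the construction.}\label{tab:par}
\end{table}

Draw $2^{\lfloor Cm/4\rfloor}$ \emph{headers} from $P_0^{m/B_0}$ and $2^k$ \emph{data words} from $P^{b/B}$, all independently. The data words are labelled by $\{0,1\}^k$. We cut each label into \emph{layers} $0,\ldots,J-1$, where layer $j$ has $2^j\eps b$ bits and the last layer is padded with zeros. Then $2^j\eps<C$ for every $j<J$.

A \emph{window} is a string of $w$ consecutive output letters. A header $u$ \emph{accepts} a window $v$ if $S_0(u,v)\ge3Cm/4$. Every word will be sent between two fillers. This lets us define its failures without reference to its neighbours.

\begin{definition}
A header triple $fuf$ is \emph{clean} if $|Z(u)|\le w$, $S_0(u,Z(u))\ge3Cm/4$, and no other header accepts a window of $Z(fuf)$.

A data triple $fxf$ is \emph{clean} if each of its fillers produces at least $2w$ letters, $|Z(x)|\ge G$, $|Z(fxf)|\le2\Lambda b$, and no header accepts a window of $Z(fxf)$.

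A data triple \emph{fails at level $j$} if $|Z(fxf)|\le2\Lambda b$ and another data word $x'$, whose label agrees with that of $x$ in layers $0,\ldots,j-1$, has $S(x',Z(fxf))\ge S(x,Z(x))$.
\end{definition}

\begin{lemma}\label{lem:inner}
For large $b$ we can choose the words, and keep half of each kind, so that the following hold. No header accepts a window consisting of one repeated letter. Every triple is unclean with probability at most $q$, and every data triple fails at level $j$ with probability at most $q_j$, where $q,q_j\to0$ as $b\to\infty$. If $W$ is light-tailed, then
\[
q\le2^{-c\eps b},\qquad q_j\le2^{-c\eps^22^{1.1j}b}.
\]
\end{lemma}
\begin{proof}
We first average over the choice of words. The requirements on lengths and on $S_0(u,Z(u))$ are covered by Lemmas \ref{lem:len} and \ref{lem:score}. They are violated with probability $o(1)$, and so is the bound $|Z(fuf)|\le2\Lambda b$. In the light-tailed case this probability is at most $2^{-c\eps b}$, where for $|Z(x)|\ge G$ we also use Corollary \ref{cor:dev} with $t=C/2$.

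Now condition on a word and on an output of its triple of length at most $2\Lambda b$. All other words are independent of these. By Lemma \ref{lem:score}, the probability that another header accepts one of the windows is at most
\[
2\Lambda b\cdot2^{Cm/4}\cdot2^{Cm/8-3Cm/4}\le2^{-Cm/4}.
\]
Similarly, a given header accepts a constant window with probability at most $|\Sigma|2^{-5Cm/8}$.

For level $j$, set $\tau_j=(C-2^{j-1}\eps)b$. A failure implies that $T<\tau_j$, or that some competitor $x'$ scores at least $\tau_j$. There are at most $2^{k-(2^j-1)\eps b}\le2^{(C-2^j\eps)b}$ competitors, so the second event has probability at most
\[
2^{(C-2^j\eps)b+\eps b/4-\tau_j}\le2^{-2^{j-2}\eps b}.
\]
The first has probability $o(1)$ by Lemma \ref{lem:score}. In the light-tailed case it has probability at most $2^{-c\eps^22^{1.1j}b}$, by Corollary \ref{cor:dev} with $t=2^{j-1}\eps$. Since $2^j\eps<C$, the second event also obeys a bound of this form.

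Each word has at most $J+1$ bad events. Discard a word if, given the choice of all words, one of its events has probability more than $8(J+1)$ times the average bound. Also discard the headers that accept a constant window. The expected fraction discarded of each kind is below $1/4$, so some choice keeps at least half of both kinds. Discarding words only shrinks the bad events of those that remain. The factor $8(J+1)$ does not depend on $b$ and is absorbed in the bounds.
\end{proof}

\subsection{Encoding}\label{sec:enc}

Let $N=\lfloor(n-|f|)/(b+m+2|f|)\rfloor$. The message consists of $N(k-1)$ bits, which select data words $x_1,\ldots,x_N$. The rate is therefore at least $C-K\eps$.

Let $\gamma=K_0\eps$, where $K_0$ is the constant of Lemma \ref{lem:sync} below. It depends only on $\Lambda$ and $\alpha$, and in particular not on $A$. For each $j<J$, we take layer $j$ of the $N$ labels and sketch this sequence using Lemma \ref{lem:sketch}, with
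\[
\beta_j=\min\{1,\ 2^{-1.1j}+3\gamma\}.
\]
The total length of the sketches is at most
\[
K\sum_{j<J}\beta_j2^j\eps bN\le K\eps bN\Big(\sum_{j\ge0}2^{-0.1j}+6K_0C\Big).
\]
Theorem \ref{thm:spi} encodes them as $N$ \emph{payloads} of at most $K_1\eps b$ bits each, where $K_1$ does not depend on $A$. We choose $A\ge8K_1/C$. For large $b$ there are then enough headers to represent every pair of a letter of $\Gamma$ and a payload.

Let $u_i$ represent $\sigma_i$ and the $i$th payload. The codeword is
\[
f\,u_1\,f\,x_1\,f\,u_2\,f\,x_2\cdots f\,u_N\,f\,x_N\,f,
\]
padded to length $n$ with fewer than $2b$ copies of $a_*$. We call the fillers, headers, data words and padding its $4N+2$ \emph{pieces}.

\subsection{Decoding}

\begin{enumerate}
\item Start at $s=1$. If some header accepts the window starting at $s$, record a \emph{detection} of one such header at $s$ and advance $s$ by $G$. Otherwise advance $s$ by $1$. Stop when the window no longer fits in $y$.
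\item Apply Lemma \ref{lem:index} to the $\Gamma$-letters of the detections. If exactly one detection receives index $i$, \emph{select} it for $i$ and call its position $s_i$.
\item Decode the payloads of the selected detections, filling gaps arbitrarily, to obtain the sketches.
\item Let $y_i$ be the part of $y$ from position $s_i+2w$ to position $s_{i+1}-1$. If this is undefined or longer than $2\Lambda b$, let $y_i=\varnothing$.
\item For $j=0,\ldots,J-1$ do the following. For each $i$, consider the data words whose labels agree with the layers already recovered for block $i$. Choose one maximising $S(x,y_i)$, and take its layer $j$ as a guess. Correct the $N$ guesses using the $j$th sketch.
\end{enumerate}

\subsection{Complexity}

For $n\ge n_0(\eps)$, a string of $O(b)$ letters fits in a machine word. Every fixed function of such strings, including the acceptance test and the maximisation in step 5, is then a table lookup.

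Scanning takes $O(1)$ time per received letter. Copying strings and running Spielman's algorithms take $O(n)$ time. There are at most $1+|y|/G$ detections. So indexing, sketching and the $J$ rounds of step 5 take $O_\eps(N+|y|/G)=O_\eps((n+|y|)/b)$ steps, with a constant independent of $b$. For large $b$ this is at most $n+|y|$. This proves the running times in Theorem \ref{thm:main}.

\section{Analysis of Decoding Failures}\label{sec:analysis}

Fix a message. For a piece $z$, let $\xi(z)=\ex(z)/G$. If $W$ is a repeat channel, let $\xi(z)=\min\{\ex(z)/G,\,2b+1\}$ instead. We will show that decoding succeeds under the following conditions, and then bound their probabilities.
\begin{enumerate}
\item[(E1)] At most $\eps N$ of the $2N$ triples are unclean.
\item[(E2)] The sum of $\xi$ over all pieces is at most $\eps N$.
\item[(E3)] For each $j$, at most $2^{-1.1j}N$ data triples fail at level $j$.
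\end{enumerate}

\subsection{Synchronisation Failure}

Call $i\ge2$ \emph{safe} if the triples of $x_{i-1}$, $u_i$ and $x_i$ are clean. Let $t_i$ be the position in $y$ that follows the output of everything before $u_i$.

\begin{lemma}\label{lem:safe}
No detection starts in $Z(x_i)$ if the triple of $x_i$ is clean. If $i$ is safe, then exactly one detection starts in $Z(fu_if)$. It reports $u_i$, and its position lies in $(t_i-w,t_i]$.
\end{lemma}
\begin{proof}
A window starting in $Z(x_i)$ lies inside $Z(fx_if)$, because the next filler produces at least $2w$ letters. This proves the first claim.

Let $i$ be safe. No detection starts in $Z(x_{i-1})$, which has length at least $G$. So the scan cannot jump over it, and reaches the first letter of the following filler. From there up to position $t_i-w$, all windows lie in $Z(fx_{i-1}f)$ and are rejected. The window at $t_i$ contains $Z(u_i)$, so $u_i$ accepts it. Hence the next detection is at some $s\in(t_i-w,t_i]$. Its window lies in $Z(fu_if)$, so it reports $u_i$.

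The scan resumes at $s+G>t_i+w$, which is past $Z(u_i)$. Windows starting in the rest of the next filler lie in $Z(fx_if)$ and are rejected.
\end{proof}

We call the detections of safe indices \emph{true}, and all others \emph{spurious}. An index $i$ is \emph{good} if it is safe and its true detection is selected for $i$.

\begin{lemma}\label{lem:sync}
Under (E1) and (E2), all but $K_0\eps N$ indices are good, where $K_0$ depends only on $\Lambda$ and $\alpha$.
\end{lemma}
\begin{proof}
At most $2\eps N+1$ indices are unsafe. By Lemma \ref{lem:safe}, a spurious detection starts in the header triple of an unsafe index, in the data word of an unclean triple, in the last filler, or in the padding. For large $N$ these make up at most $8\eps N$ pieces.

Pieces have length at most $2b$, and detections are at least $G$ apart. So at most $1+2\Lambda/\alpha+\ex(z)/G$ detections start in the output of a piece $z$. On a repeat channel this number is also at most $2b+1$. Indeed, the detected windows are disjoint and non-constant, $Z(z)$ changes letter fewer than $2b$ times, and at most one window extends past its end. In either case, (E2) bounds the number of spurious detections by $8\eps N(1+2\Lambda/\alpha)+\eps N$.

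The detected $\Gamma$-letters are obtained from $\sigma$ by deleting the unsafe indices and inserting the spurious detections. By Lemma \ref{lem:index}, only $O((1+\Lambda/\alpha)\eps N)$ true detections lack their correct index. A safe index is good unless its detection is one of these, or one of these or a spurious detection takes its index.
\end{proof}

\subsection{Data Failure}

\begin{lemma}\label{lem:correct}
Under (E1), (E2) and (E3), the decoder returns the message.
\end{lemma}
\begin{proof}
For small $\eps$ we have $\gamma\le\kappa$, so step 3 recovers all of the sketches.

For all but $2\gamma N+1\le3\gamma N$ values of $i$, both $i$ and $i+1$ are good. Fix such an $i$. The string $y_i$ starts in $(t_i+w,t_i+2w]$, which is after $Z(u_i)$ and no later than the start of $Z(x_i)$. It ends in $[t_{i+1}-w,t_{i+1}-1]$, inside the filler that follows $x_i$. Thus $y_i$ contains $Z(x_i)$ and is contained in $Z(fx_if)$.

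Suppose layers $0,\ldots,j-1$ have been recovered, and the triple of $x_i$ does not fail at level $j$. Then every competitor $x'$ satisfies
\[
S(x',y_i)\le S(x',Z(fx_if))<S(x_i,Z(x_i))\le S(x_i,y_i),
\]
so the guess for block $i$ is right. By (E3), at most $\beta_jN$ guesses are wrong, and the sketch corrects them. By induction, all labels are recovered.
\end{proof}

\subsection{Combining the Terms}

Among $N$ independent events of probability at most $p$ each, more than $\beta N$ occur with probability at most $(2p^\beta)^N$. The header triples are disjoint from one another, and so are the data triples. Applying the bound to each family separately gives
\[
\Pr[\text{(E1) or (E3) fails}]\le2\big(2q^{\eps/2}\big)^N+\sum_{j<J}\big(2q_j^{\,2^{-1.1j}}\big)^N .
\]
By Lemma \ref{lem:inner}, for large $b$ every base on the right is at most $1/2$. If $W$ is light-tailed, every base is at most $2^{1-c\eps^2b}$. Since $bN\ge n/3$, the right-hand side is then at most $2^{-c\eps^2n}$, for large $b$ and a smaller $c$.

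It remains to treat (E2). The $4N+2$ variables $\xi(z)$ are independent. By Lemma \ref{lem:len}, each has mean at most $\eps/10$ when $b$ is large, so their sum has mean at most $\eps N/2$.
\begin{enumerate}
\item[(a)] Their distributions come from a finite set of integrable distributions, independent of $n$. By the weak law of large numbers, (E2) fails with probability $o(1)$, uniformly in the message.
\item[(b)] On a repeat channel they are bounded by $2b+1$, so Hoeffding's inequality gives the bound $2^{-\Omega_\eps(n)}$.
\item[(c)] On a light-tailed channel, Lemma \ref{lem:len} and Markov's inequality give the bound $2^{4N+2-\theta\eps GN}$, which is at most $2^{-c\eps n}$ for large $b$.
\end{enumerate}
Together with Lemma \ref{lem:correct}, this proves Theorem \ref{thm:main}.\qed

\section{Lower Bounds on the Failure Probability}\label{sec:limits}

\subsection{The Order of the Exponent}

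The next theorem applies to the $\text{BDC}_p$ for all $0<p<1$ and to the $\text{PRC}_\lambda$ for all $\lambda>0$. Its proof combines the classical change of measure \cite{Har68} with the fact that extra deletions reduce capacity proportionally, which is known for the BDC \cite{RD15}.

\begin{theorem}\label{thm:converse}
Suppose that $C>0$ and $\pi=\min_aW_a(\varnothing)>0$. For $0<\eps<C/2$ and all large $n$, every code of block length $n$ and rate at least $C-\eps$ has DFP at least $2^{-K\eps^2n}$.
\end{theorem}
\begin{proof}
Let $\beta=2\eps/C$. Let $V$ be the channel that deletes each letter with probability $\beta$ and then applies $W$. If $L$ letters survive the first stage, then any input $X$ and its output $Y$ under $V$ satisfy
\[
I(X;Y)\le H(L)+\E\,C_L\le(1-\beta)Cn+o(n)=(C-2\eps+o(1))n .
\]
By Fano's inequality, for large $n$ some message is decoded incorrectly over $V$ with probability at least $\eps/C$.

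Send this message over $V$. The variables $\log(V_{x_i}(Z_i)/W_{x_i}(Z_i))$ are independent and bounded. Each has mean at most $2\chi^2(V_{x_i}\|W_{x_i})\le2\beta^2/\pi$. So with probability $1-o(1)$ their sum is at most $3\beta^2n/\pi$. Changing measure, the same message is decoded incorrectly over $W$ with probability at least $(\eps/C-o(1))2^{-3\beta^2n/\pi}$.
\end{proof}

\subsection{Heavy Tails}

A channel that occasionally inserts long strings can insert an entire codeword. The following theorem covers, in particular, the collection of all families whose encoders are computed by Turing machines.

\begin{theorem}\label{thm:heavy}
For every countable collection of families of binary codes, there is a synchronisation channel of capacity at least $1/2$ on which each family has DFP $\Omega(n^{-3})$, at every block length $n$ where it has two or more messages.
\end{theorem}
\begin{proof}
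Number the families $g=1,2,\ldots$, and let $\zeta>0$ be small. For each $k\ge1$, with probability $\zeta k^{-3}$, the channel replaces the input bit by a sample from a distribution $\nu_k$. With the remaining probability it copies the bit. Let $W^{<k}$ be this channel conditioned on using no $\nu_j$ with $j\ge k$.

We define $\nu_k$ recursively. Choose $g$ with probability $2^{-g}$. Let $x,x'$ be the codewords of two fixed messages of family $g$ at length $k$; if there are no such messages, output $\varnothing$. Choose one of the strings $x_kx'$ and $xx'_1$ by a fair coin, and send it through $W^{<k}$. For small $\zeta$, induction shows that $W^{<k}$ has mean output length at most $2$ per letter, and $\nu_k$ has mean length at most $2(k+1)$. So $W$ has finite mean.

Let $R_i=0$ if bit $i$ is copied, and $R_i=1+X_i+2|Z_i|$ otherwise. The output and the $R_i$ determine the input. Since $\E R_i=O(\zeta)$, we have $H(R_i)\le1/2$ for small $\zeta$. Uniform inputs now show that $C\ge1/2$.

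Fix $g$ and $n$, with codewords $x,x'$. When $x$ is sent, the following happens with probability at least $\zeta n^{-3}2^{-g-2}$. The first $n-1$ bits use no $\nu_j$ with $j\ge n$, and the last bit uses $\nu_n$ with the choices $g$ and $x_nx'$. Given this event, the output is distributed as that of $W^{<n}$ on $xx'$. The symmetric event for the first bit of $x'$ gives the same distribution. So one of the two messages is decoded incorrectly with probability at least $\zeta n^{-3}2^{-g-3}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For light-tailed channels that can delete every letter, Theorems \ref{thm:main} and \ref{thm:converse} show that the best failure probability at gap $\eps$ is $2^{-\Theta(\eps^2n)}$, and that linear time is enough to attain it. We have not determined the constant in this exponent.

The main limitation is the threshold $n_0(\eps)$. Our inner codes are decoded by tables of size exponential in $b$, and the running time is independent of $\eps$ only once these tables can be addressed in a single step. The construction is therefore not practical.

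Short codes do exist. For any light-tailed channel, \eqref{eq:moments} with $B=n$ and $q=2$ shows that the information density has variance $O(n)$. The usual random coding bound then gives codes of length $O(\eps^{-2})$ with any fixed DFP. It remains open whether the BDC has codes whose length and decoding time are both polynomial in $1/\eps$. One obstacle is that we know of no input distribution within $\eps$ of capacity that can be sampled in time polynomial in $1/\eps$.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:sketch}}

If $\beta>1/4$, the sketch is $v$ itself. Otherwise, pad $v$ with zeros to a square length $N_1\le4N$. The Margulis--Gabber--Galil graph on $N_1$ vertices is $8$-regular, and its non-trivial eigenvalues are at most $5\sqrt2$ in absolute value \cite[Theorem 8.2]{HLW06}. A suitable power of it gives a bipartite $\Delta$-regular multigraph with $N_1$ vertices on each side, $\Delta=O_\beta(1)$, and second normalised singular value at most $\beta/2$.

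Split the $i$th symbol of $v$ into $\Delta$ elements of the field of size $2^{\lceil h/\Delta\rceil}$, and write them on the edges of the $i$th left vertex. For large $h$, this field has a Reed--Solomon code of length $\Delta$ and redundancy at most $4\beta\Delta$ that corrects $\lfloor2\beta\Delta\rfloor$ errors. The sketch lists the syndromes of all vertices. It has at most $2N_1\cdot4\beta\Delta\lceil h/\Delta\rceil\le64\beta hN$ bits.

The decoder works on the two sides alternately, starting on the right. Each vertex replaces its edge values by the word within distance $2\beta\Delta$ that has the stored syndrome, if there is one.

Suppose that all wrong edges touch a set $M$ on one side, with $|M|\le\beta N_1$. This holds initially. After the next round, all wrong edges touch the set $M'$ of opposite vertices having more than $2\beta\Delta$ edges into $M$. Let $\phi(z)$ be the fraction of the edges of $z$ that lead to $M$. The singular value bound gives
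\[
\beta^2|M'|\le\sum_z\big(\phi(z)-|M|/N_1\big)^2\le(\beta/2)^2|M|,
\]
so $|M'|\le|M|/4$. Hence all errors are removed.

After the first two rounds, we only revisit vertices with a newly changed edge. Only vertices with a wrong edge change anything, so a round costs $O_\beta(|M|)$ steps and the total is $O_\beta(N)$. On invalid inputs we stop when this budget is exhausted.\qed

\subsection{Proof of Lemma \ref{lem:index}}

We may assume $\eta\le\kappa/2$. Take an alphabet $\Gamma_0$ with $|\Gamma_0|>4^{1/\eta}$, and set $\ell=\lfloor\log N/(5\log|\Gamma_0|)\rfloor$. A \emph{self-matching} of $z\in\Gamma_0^\ell$ is a list of pairs $(i,j)$, increasing in both coordinates, with $i\ne j$ and $z_i=z_j$.

There are at most $4^\ell$ candidate lists, and the pairs of a list form a graph without cycles. So a random $z$ has a self-matching of size at least $\eta\ell$ with probability at most $4^\ell|\Gamma_0|^{-\eta\ell}<1$. We find a string $z$ without one by exhaustive search, in time polynomial in $N$.

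Divide $\sigma$ into \emph{segments} of length $\ell$, numbered $g=0,1,\ldots$. Let $E(g)$ be the encoding of $g$ as $\ell$ symbols given by Theorem \ref{thm:spi}; these have $O_\eta(1)$ bits each. Offset $t$ of segment $g$ holds the letter
\[
(g\bmod8,\ z_t,\ E(g)_t),
\]
whose first entry we call its \emph{colour}. We ignore the fewer than $\ell\le\eta N$ letters of a final incomplete segment.

The decoder cuts $\sigma'$ into \emph{chunks} of length $\ell$. The \emph{neighbourhood} of a chunk consists of itself and two chunks on either side, where these exist. For each chunk and colour, the decoder does the following.
\begin{enumerate}
\item Take the letters of that colour in the neighbourhood, and find a longest common subsequence between their second entries and $z$. This matches some of them to offsets $t$.
\item Read the third entries along this matching, filling gaps arbitrarily, and decode them to a number $g$.
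\item Give the index $g\ell+t$ to each letter of the chunk that is matched to an offset $t$.
\end{enumerate}
The first step is a lookup in a table with at most $2|\Gamma_0|^{5\ell}\le2N$ entries. So a chunk takes time $O_\eta(\ell)$.

For a chunk $\chi$, let $d_\chi$ count the insertions in its neighbourhood and the deletions within it or at its two ends. Then $\sum_\chi d_\chi\le6d$. The chunks with $d_\chi>\kappa\ell/2$ therefore contain at most $12d/\kappa$ letters.

Consider any other chunk. The surviving letters of its neighbourhood span at most $6\ell$ positions of $\sigma$, so they come from segments of distinct colours. Take a segment with a survivor in $\chi$. On either side of $\chi$, the neighbourhood contains at least $\ell$ survivors or reaches the end of $\sigma'$. Thus it contains all survivors of the segment, and $d_\chi$ counts all of the segment's deletions.

The computed matching is at least as large as the true one. Hence the number of survivors it leaves unmatched is at most the number of inserted letters. The survivors it matches to wrong offsets give a self-matching of $z$, so there are at most $\eta\ell$ of them. It follows that all but $d_\chi+\eta\ell\le\kappa\ell$ offsets are matched to their own letters. So $g$ is decoded correctly, and those of these letters that lie in $\chi$ get the right index.

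Summing over colours and chunks, the number of survivors without their correct index is at most
\[
\eta N+12d/\kappa+8\sum_\chi(d_\chi+\eta\ell)\le K(d+\eta N).\qquad\qed
\]

\end{document}
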